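\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\eb}{\bar\varepsilon}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Yang-Mills joins on Euclidean spheres:\\
sharp damping conditions and infinite families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Away from two great subspheres, $S^{m_1+m_2+1}$ is the product of an interval
with $S^{m_1}\times S^{m_2}$. For objects that are homogeneous along both
factors, a geometric p.d.e.\ turns into a singular boundary value problem on
that interval. The model case is Smith's harmonic join \cite{Sm}, about which
much is known:
\begin{itemize}
\item a join with profile in $[0,\pi/2]$ exists exactly when certain damping
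conditions hold \cite{Di}, \cite{PR};
\item oscillating profiles give infinite families of harmonic maps \cite{BC},
\cite{CW}, in particular of self-maps of $S^n$ for all $n\ge5$ \cite{Si};
\item profiles depending on two variables give harmonic self-maps of every
degree in every dimension \cite{FHW}, \cite{Zh}.
\end{itemize}

Gastel \cite{Ga} developed the Yang-Mills version. Two ``Yang-Mills
eigenmaps'' with parameters $(m_i,\lambda_i,\mu_i)$ lead to a system for two
functions $\alpha,\beta$. His main theorem solves it under two damping
conditions (D1) and (D2), which he expected to be necessary when
$\mu_i=\frac{m_i-1}{m_i}\lambda_i$ \cite[Remark 3]{Ga}. He also found
infinitely many Yang-Mills connections on $TS^n$ for $5\le n\le9$, and one on
$f_k^*TS^n$ for $n\le10$, where $f_k:S^n\to S^n$ has degree $k$. We know of no
later improvement of these results.

Here we settle the question of necessity and extend the existence theory.
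\begin{itemize}
\item For all $m_i\ge2$, $\lambda_i>0$ and
$\mu_i=\frac{m_i-1}{m_i}\lambda_i$, a nonnegative solution exists {\em if and
only if\/} (D1) and (D2) hold (Theorem~\ref{sharp}).
\item Without the sign restriction the conditions are not necessary. If
$m_2\ge4$ and $(m_2-3)^2<4\mu_2$, there are {\em infinitely many\/} solutions,
whether or not (D1) holds (Theorem~\ref{nodal}).
\item There are infinitely many inequivalent Yang-Mills connections on $TS^n$
for {\em every\/} $n\ge5$, and on $f_k^*TS^n$ for all $k\ne0$ and
$6\le n\le10$. The latter include all nontrivial $SO(6)$-bundles over $S^6$.
\item For $n\ge11$ and $|k|\ge2$, the join of a circle map of degree $k$ with
the identity does not exist, even with sign changes (Theorem~\ref{circle}).
\end{itemize}
We also classify the Yang-Mills eigenmaps with $\mu>0$. There are fewer than
stated in \cite{Ga}, and our theorems decide the existence question for all
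joins that remain. We do not decide whether $f_k^*TS^n$ carries Yang-Mills
connections of some other form for even $n\ge12$ and $|k|\ge2$.

Necessity is proved by differential inequalities for combinations of the
logarithmic derivatives of $\alpha$ and $\beta$, and in one range of parameters
by the sliding method \cite{BN}. Existence rests on the mechanism isolated by
Corlette and Wald \cite{CW}: a reflection symmetry which fixes a singular
solution of infinite index. As in \cite{FHW} and \cite{Zh}, we minimize in
one unknown before applying an even min-max theorem in the other.

{\bf Section 2} contains the classification of eigenmaps. In {\bf Section 3}
we recall the boundary value problem and check that its solutions give smooth
connections. Nonexistence is treated in {\bf Section 4} and existence in
{\bf Section 5}. The geometric consequences are collected in {\bf Section 6}.
Numbered references to \cite{Ga} are to its arXiv version.

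\section{Yang-Mills eigenmaps}

We write $v\wedge w$ for the endomorphism
$Y\mapsto\langle v,Y\rangle w-\langle w,Y\rangle v$. For a smooth map
$h:S^m\to S^n$ put $h_u=dh(u)$. The pull-back $\nabla$ of the Levi-Civita
connection has curvature $F(u,v)=-h_u\wedge h_v$. Following
\cite[Definition 1]{Ga}, $h$ is a {\em Yang-Mills eigenmap\/} with parameters
$\lambda>0$, $\mu\ge0$ if $\nabla$ is Yang-Mills and
\[
 |dh|^2=\lambda,\qquad \sum_iF(u,e_i)h_{e_i}=\mu h_u\quad\mbox{for all }u,
\]
where $(e_i)$ is an orthonormal frame. Examples are the identities $\id_m$,
with $(\lambda,\mu)=(m,m-1)$, and the circle maps $d_k(z)=z^k$, $k\ne0$, with
$(\lambda,\mu)=(k^2,0)$.

\begin{proposition}[classification]\label{class}
A Yang-Mills eigenmap with $m\ge2$ is an isometry onto a great $m$-sphere.
If $m=1$, then $\mu=0$. In particular $\mu=\frac{m-1}m\lambda$ always holds.
\end{proposition}

\begin{proof}
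The last condition in the definition says that $dh\,dh^T=(\lambda-\mu)\,\id$
on the image $T$ of $dh$. So $dh$ has constant rank
$r=\lambda/(\lambda-\mu)$. For $m=1$ this gives $\mu=0$.

Let $m\ge2$. If $r=1$, then $dh=\omega\otimes e$ with a unit section $e$ of $T$
and a nowhere vanishing $1$-form $\omega$. The $e$-component of
$d^\nabla dh=0$ is $d\omega=0$. So $\omega$ is exact, which is impossible on
a compact manifold. Hence $r\ge2$.

Call $\ker dh$ vertical and its orthogonal complement horizontal, and let
$e_1,\dots,e_r$ be an orthonormal horizontal frame. With $S=\nabla dh$ and
$\tau=\operatorname{tr}S$, the Yang-Mills equation is
\begin{equation}\label{ym}
 \tau\wedge h_v+\sum_{i\le r}h_{e_i}\wedge S(e_i,v)=0\qquad\mbox{for all }v.
\end{equation}
For a vertical field $V$ we have $S(u,V)=-dh(\nabla_uV)\in T$. Thus the
component $S^\perp$ normal to $T$ involves only horizontal vectors. Taking
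$v=e_j$, the $T\wedge T^\perp$-part of \eqref{ym} gives
$S^\perp(e_i,e_j)=\delta_{ij}\tau^\perp$. Hence $\tau^\perp=r\tau^\perp$, and
$S^\perp=0$. It follows that $\R h\oplus T$ is a constant subspace of
$\R^{n+1}$, and $h$ is a submersion onto a great sphere $S^r$.

For $v=V$, equation \eqref{ym} says that $\langle\nabla_{e_i}V,e_j\rangle$ is
symmetric in $i,j$. So the horizontal distribution is integrable. Since $S^m$
is compact, its leaves cover $S^r$. As $S^r$ is simply connected, $h$ has a
section. Then $H_r(S^m)\ne0$, so $r=m$. Now $h$ is a homothetic diffeomorphism
between unit spheres, hence an isometry.
\end{proof}

\begin{remark}\rm
The standard minimal immersions $h_{m,\ell}$ with $m,\ell\ge2$ are listed as
Yang-Mills eigenmaps in \cite[Section 3]{Ga}. By Proposition~\ref{class} they
are not. The formula for $\lambda_k'(0)$ used there holds only modulo the Lie
algebra of the stabilizer of $h(x)$. Consequently Example~2 in
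\cite[Section 7]{Ga} does not go through. The results of \cite{Ga} on the
o.d.e.\ system are not affected.
\end{remark}

Including the target as a great subsphere only adds a flat trivial summand to
the bundles below. So we build joins from the maps $\id_m$ and, as in
\cite{Ga}, $d_k$. The boundary value problem will nevertheless be studied for
general parameters.

\section{Reduction}

Throughout, $m_i\ge1$ and $\lambda_i>0$, with $\mu_i>0$ if $m_i\ge2$ and
$\mu_i=0$ if $m_i=1$. Put $w=\cos^{m_1}t\,\sin^{m_2}t$. The reduced
Yang-Mills functional of \cite{Ga} is
\begin{align*}
 J(\alpha,\beta)=\int_0^{\pi/2}\Big\{&\frac{2\lambda_1\alpha'^2}{\cos^2}
 +\frac{2\lambda_2\beta'^2}{\sin^2}
 +\frac{2\lambda_1\lambda_2\alpha^2\beta^2}{\cos^2\sin^2}\\
 &+\frac{\lambda_1\mu_1(1-\alpha^2)^2}{\cos^4}
 +\frac{\lambda_2\mu_2(1-\beta^2)^2}{\sin^4}\Big\}\,w\,dt.
\end{align*}
Set $s=\log\tan t$, $A(s)=\alpha(t)$, $B(s)=\beta(t)$, and
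\[
 x=\sin^2t,\qquad y=\cos^2t,\qquad K=(m_1-3)x-(m_2-1)y.
\]
Then $K+2=(m_1-1)x-(m_2-3)y$, and the Euler-Lagrange equations are
\begin{align}
 A''-KA'+\mu_1x(1-A^2)A-\lambda_2yB^2A&=0,\label{A}\\
 B''-(K+2)B'+\mu_2y(1-B^2)B-\lambda_1xA^2B&=0.\label{B}
\end{align}
The boundary conditions are
\begin{equation}\label{bc}
 A(-\infty)=0,\quad A(\infty)=1,\quad B(-\infty)=1,\quad B(\infty)=0.
\end{equation}
The problem is symmetric under exchanging $A$ with $B$, $s$ with $-s$, and the
two indices. Condition (D1) is
\begin{gather*}
 m_1\in\{2,3\}\qquad\mbox{or}\qquad(m_1-3)^2<4\mu_1\qquad\mbox{or}\\
 \sqrt{(m_2-1)^2+4\lambda_2}+\sqrt{(m_1-3)^2-4\mu_1}<m_1+m_2-4,
\end{gather*}
and (D2) is obtained by exchanging the indices.

We use two results of \cite[Section 6]{Ga}, both obtained by minimizing $J$.
If $m_1,m_2\ge2$ and (D1), (D2) hold, then \eqref{A}--\eqref{bc} has a
solution with values in $[0,1]$. If $m_1\ge2$, $m_2=1$ and $\lambda_2=k^2$,
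then (D1) alone suffices. (A minimizing sequence is bounded in
$H^1_{\rm loc}$, so this does not require the parameters to come from
eigenmaps.)

We also need a classical fact, see \cite[Chapters X, XI]{Ha}. Suppose that
the coefficients of $v''+k_1v'+k_0v=0$ converge at one end of $\R$, and that
the limiting characteristic roots are real and distinct. Then for every
solution $v\not\equiv0$, the quotient $v'/v$ converges to one of them. If the
coefficients converge exponentially, there is a fundamental system asymptotic
to the two exponentials.

Define $\ell_i>0$ by $\lambda_i=\ell_i(\ell_i+m_i-1)$.

\begin{lemma}[asymptotics]\label{asy}
For a solution of \eqref{A}--\eqref{bc}, $A'$ and $B'$ tend to $0$ at both
ends. Moreover $A'/A\to\ell_2$ as $s\to-\infty$, and $-B'/B\to\ell_1$ as
$s\to\infty$. If $0<\kappa<\ell_2+1$ and $2\kappa^2+(m_2-3)\kappa<\mu_2$, then
$|1-B|+|B'|=O(e^{2\kappa s})$ as $s\to-\infty$.
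\end{lemma}

\begin{proof}
Bounded solutions have bounded first and second derivatives, which gives the
first claim. The second follows from the fact just quoted, applied to
\eqref{A} and \eqref{B} as linear equations. Finally, $u=1-B$ satisfies
\begin{equation}\label{u}
 u''-(K+2)u'-\mu_2yB(1+B)u=-\lambda_1xA^2B.
\end{equation}
The right-hand side is $O(e^{2\kappa s})$. Near $-\infty$, the operator on the
left obeys the maximum principle and maps $e^{2\kappa s}$ to a function below
$-\delta e^{2\kappa s}$, for some $\delta>0$. So $|u|\le Ce^{2\kappa s}$, and
the equation gives the same bound for $u'$.
\end{proof}

Now let each $h_i$ be $\id_{m_i}$ or $d_{k_i}$, and put $k_i=1$ for an identity.
Negative $k_i$ are handled by complex conjugation, so assume $k_i\ge1$. Then
$\ell_i=k_i$ and $\mu_i=m_i-1$. Let $n=m_1+m_2+1$, and let $\Phi:S^n\to S^n$
be the normalization of $(Z_1,Z_2)\mapsto(Z_1^{k_1},Z_2^{k_2})$. It is smooth,
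has degree $k_1k_2$, and has the form
\[
 \Phi(\xi\cos t,\eta\sin t)=(h_1(\xi)\cos\varphi(t),\,h_2(\eta)\sin\varphi(t)).
\]
With $X=(-h_1\sin\varphi,h_2\cos\varphi)$, we have for $0<t<\pi/2$
\[
 E:=\Phi^*TS^n=\R X\oplus h_1^*TS^{m_1}\oplus h_2^*TS^{m_2}.
\]
Let $\nabla^i$ be the pull-back connections on the last two summands. Gastel's
ansatz is
\begin{equation}\label{D}
 D=d\oplus\nabla^1\oplus\nabla^2+X\wedge(\beta\,dh_2-\alpha\,dh_1).
\end{equation}
We call $D$ a {\em Yang-Mills join\/} if \eqref{A}--\eqref{bc} hold. The next
statement is contained in \cite[Proposition 2]{Ga}. We include a proof because
the slopes at the endpoints are in general not those given there.

\begin{proposition}[reduction]\label{red}
Every Yang-Mills join extends to a smooth Yang-Mills connection on $E$.
\end{proposition}

\begin{proof}
With $\vartheta=\beta\,dh_2-\alpha\,dh_1$, the curvature of $D$ is
\[
 F(u,v)=X\wedge\big(dt\wedge(\beta'dh_2-\alpha'dh_1)\big)(u,v)
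 +\vartheta(u)\wedge\vartheta(v)-\sum_i dh_i(u)\wedge dh_i(v).
\]
Thus $|F|^2$ is a constant multiple of the expression in braces in $J$.

The connection is invariant under $O(m_1+1)\times O(m_2+1)$. At a point with
$0<t<\pi/2$, the isotropy group $O(m_1)\times O(m_2)$ acts on both $TS^n$ and
$E$ as on $\R\oplus\R^{m_1}\oplus\R^{m_2}$. Its invariants in
$T^*S^n\otimes\Lambda^2E$ are spanned by $X\wedge dh_1$ and $X\wedge dh_2$. So
$D^*F$ is itself a variation of the form allowed in \eqref{D}, and it vanishes
by \eqref{A} and \eqref{B}.

By symmetry, it remains to prove smoothness at $t=0$. Put $r=e^s$, $k=k_2$,
$A=r^kf$ and $B=1-r^2g$. The equations become
\[
 f_{rr}+\frac{m_2+2k}r f_r=P_1,\qquad g_{rr}+\frac{m_2+2}r g_r=P_2,
\]
where the $P_i$ are polynomials of degree at most three in $f,g,rf_r,rg_r$,
with coefficients smooth in $r^2$. Lemma~\ref{asy} applies with every
$\kappa\in(0,1)$, so these four functions are $O(r^{-\varepsilon})$ for every
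$\varepsilon>0$. Integration gives
\[
 f_r(r)=r\int_0^1\tau^{m_2+2k}P_1(\tau r)\,d\tau,
\]
and likewise for $g$. Hence $f$ and $g$ extend to even $C^1$ functions. If they
are $C^j$, then $P_i$, $f_r/r$ and $g_r/r$ are $C^{j-1}$, and so are $f_{rr}$
and $g_{rr}$. Therefore $f$ and $g$ are smooth and even, hence smooth functions
of $r^2$.

Near $t=0$ use the coordinates $\xi$ and $Z=r\eta$. Parallel transport along
the short geodesic from $(h_1,0)$ to $\Phi$ identifies
$h_1^*TS^{m_1}\oplus\R^{m_2+1}$ smoothly with $E$, and takes $h_2$ to $X$. In
this gauge
\begin{align*}
 D&=\nabla^1\oplus d-\alpha\,h_2\wedge dh_1-(1-\beta)\,h_2\wedge dh_2\\
  &=\nabla^1\oplus d-f\,Z^k\wedge dh_1-kg\,Z\wedge dZ,
\end{align*}
which is smooth.
\end{proof}

\section{Nonexistence of solutions}

In this section $\mu_i=\frac{m_i-1}{m_i}\lambda_i$, and we are in one of two
situations:
\begin{itemize}
\item[(a)] $m_1,m_2\ge2$, and (D1) fails;
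\item[(b)] $m_1\ge9$, $\lambda_1=m_1$, $m_2=1$, and $\lambda_2\ge4$.
\end{itemize}
We suppose that $(A,B)$ solves \eqref{A}--\eqref{bc} with $B>0$, and derive a
contradiction. Nothing is assumed about the sign of $A$.

In case (a), let $\gamma$ be the smaller root of $\gamma(m_1-3-\gamma)=\mu_1$.
The failure of (D1) means that $\gamma$ is real, positive, and at most
$\ell_2$. In case (b), let $\gamma=2$. Put
\[
 M=m_1-3-\gamma,\qquad\lb=\gamma(\gamma+m_2-1),\qquad\eb=\lb/m_2.
\]
In both cases
\begin{equation}\label{par}
 \gamma\le M,\quad\mu_1\le\gamma M,\quad\lambda_1<\gamma(M+1),\quad
 \lambda_2\ge\lb,\quad\mu_2\ge\lb-\eb,\quad\ell_1<\gamma\le\ell_2.
\end{equation}
The third inequality follows from $\lambda_1=\mu_1+\mu_1/(m_1-1)$, and it
implies $\ell_1<\gamma$. Note also that $\gamma K=\gamma^2+\gamma Mx-\lb y$.

We use the variables
\[
 a=A^2,\quad b=B^2,\quad c=1-b,\quad p=A'/A,\quad q=-B'/B,\quad z=q/c,
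\]
where $p$ is defined off the zeros of $A$. The maximum principle gives
$|A|\le1$ and $B\le1$. Then $B<1$ by the strong maximum principle for
\eqref{u}. Also $a<1$, since at a point with $a=1$ we would have
$AA''=\lambda_2yb>0$. Thus $0\le a<1$ and $0<b,c<1$. We have $a'=2ap$,
$c'=2bq$, and
\begin{align}
 p'&=-p^2+Kp-\mu_1x(1-a)+\lambda_2yb,\label{p}\\
 q'&=q^2+(K+2)q+\mu_2yc-\lambda_1xa,\label{q}\\
 z'&=(3c-2)z^2+(K+2)z+\mu_2y-\lambda_1x\,a/c.\label{z}
\end{align}

For a constant $\tau>0$ and a polynomial $\psi(a,c)$, consider
\[
 \Lambda=AA'+\tau cq-\gamma\psi.
\]
Inserting \eqref{par} in \eqref{A} and \eqref{q}, we obtain
\begin{equation}\label{key}
\begin{split}
 \Lambda'-K\Lambda\ \ge\ &A'^2+\tau(1+b)q^2+2\tau cq-\gamma\psi'+\gamma^2\psi\\
 &+\gamma Mx\,\big(\psi-a(1-a)-\tau ac\big)+\lb y\,\big(ab+\tau c^2-\psi\big)\\
 &-\tau c\,(\gamma xa+\eb yc).
\end{split}
\end{equation}
Here $\psi'$ is the derivative of $\psi(a(s),c(s))$.

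We shall repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Let $f$ be bounded on $(-\infty,s_0]$ and satisfy $f'\ge kf$,
where $k$ is continuous and has a negative limit at $-\infty$. Then $f\ge0$.
If the differential inequality is strict, then $f>0$.
\end{itemize}
Indeed, $f\exp(-\int_{s_0}^sk)$ is nondecreasing and tends to $0$ at $-\infty$.

\subsection{The case $\gamma\le1$}

Here we are in case (a). Since
\[
 \lb-\eb-(m_2-3)\gamma-2\gamma^2=\gamma(1-\gamma)\,\tfrac{m_2+1}{m_2}\ge0
\]
and $\mu_2>0$, concavity gives
\begin{equation}\label{s1}
 2\kappa^2+(m_2-3)\kappa<\mu_2\qquad\mbox{for }0<\kappa<\gamma.
\end{equation}
By \eqref{par}, all $\kappa$ sufficiently close to $\gamma$ satisfy
\begin{equation}\label{s2}
 (m_1-1)\kappa-2\kappa^2>\lambda_1,\qquad
 2\kappa^2+(m_1-3)\kappa>\mu_1,\qquad\kappa>\ell_1.
\end{equation}
For such $\kappa<\gamma$, consider
\[
 U=\frac12\log\max\Big\{\frac a{1-a},\,\frac cb\Big\}-\kappa s.
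\]

We claim that $U\to-\infty$ at both ends. At $-\infty$ this follows from
Lemma~\ref{asy} and \eqref{s1}, used with an exponent between $\kappa$ and
$\gamma$. At $+\infty$, choose $\kappa'<\kappa$ satisfying \eqref{s2}. Then
$b\ge\delta e^{-2\kappa's}$ for large $s$ and some $\delta>0$, by
Lemma~\ref{asy}. For large $s$, the positive function $v=1-A$ satisfies
\[
 v''-Kv'-\mu_1xA(1+A)v\le0,
\]
while $e^{-2\kappa's}$ satisfies the reverse inequality. So
$v\ge\delta e^{-2\kappa's}$ as well, after decreasing $\delta$. This proves
the claim.

Consider a maximum point of $U$. If $a\le c$ there, then $z=\kappa$ and
$z'\le0$, because $z=(\frac12\log\frac cb)'$. But \eqref{z}, \eqref{s1} and
\eqref{s2} give
\[
 z'\ge x\big[(m_1-1)\kappa-2\kappa^2-\lambda_1\big]
 +y\big[\mu_2-(m_2-3)\kappa-2\kappa^2\big]>0.
\]
So $a>c$ there. Then $P=p/(1-a)=(\frac12\log\frac a{1-a})'$ satisfies
$P=\kappa$ and $P'\le0$. Using \eqref{p} and $b>1-a$, we get
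\begin{align*}
 0\ge P'&\ge3a\kappa^2+x\big[\kappa(m_1-3-\kappa)-\mu_1\big]
   +y\big[\lambda_2-\kappa(\kappa+m_2-1)\big]\\
 &\ge3a\kappa^2+(\gamma-\kappa)(y-m_1x).
\end{align*}
Hence $y\le m_1x$ and $c<a\le m_1(\gamma-\kappa)/(3\kappa^2)$ at this point.
But $c$ has a positive lower bound on the half-line $\{y\le m_1x\}$. Letting
$\kappa\uparrow\gamma$ gives a contradiction.

\subsection{The case $\gamma>1$, $m_2\ge3$}

Take $\tau=1$ and $\psi=a+\frac12(c^2-a^2)$, and put $W=c-a$. Both brackets in
the second line of \eqref{key} equal $\frac12W^2$, and
$\psi'=2(1-a)AA'+2bcq$. After subtracting $2c\Lambda$, the first line of the
right-hand side becomes
\[
 A'^2-2\big(\gamma(1-a)+c\big)AA'+(1+b)q^2-2(\gamma-1)bcq
 +(\gamma^2+2\gamma c)\psi.
\]
Complete the squares in $A'$ and $q$, and use $b^2/(1+b)\le b/2$. This bounds
the expression from below by
\[
 S=\gamma^2\big(\tfrac32a^2-a^3+\tfrac12c^3\big)+\gamma c(a^2+c)
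 -c^2\big(a+\tfrac12b\big).
\]
Since $M\ge\gamma$, $\lb\ge\gamma(\gamma+2)$ and
$\eb\le\gamma(\gamma+2)/3$, we find
\[
 \Lambda'-(K+2c)\Lambda\ge xS_1+yS_2,
\]
where
\[
 S_1=S+\tfrac12\gamma^2W^2-\gamma ac,\qquad
 S_2=S+\gamma(\gamma+2)\big(\tfrac12W^2-\tfrac13c^2\big).
\]

We claim that the polynomials $S_1,S_2$ are nonnegative for all
$a,c\in[0,1]$ and $\gamma\ge1$. At $\gamma=1$,
\[
 S_1=a^2+W^2+W(a^2+c^2),\qquad S_2=S_1-aW.
\]
Both are nonnegative if $W\ge0$. If $W<0$, then $a^2+c^2\le2a$, and so
$S_2\ge S_1\ge(a-|W|)^2$.

Next let $R=\frac32a^2-a^3+\frac12c^3+\frac12W^2$. Clearly $R\ge\frac12a^2$.
Also $R\ge\frac13c^2$. For $a\ge c$ this follows from the previous bound, and
for $a\le c$ from $R\ge a^2+\frac12W^2\ge\frac13(a+W)^2$. Hence for
$\gamma\ge1$
\begin{align*}
 \partial_\gamma S_1&=2\gamma R+a^2c+c^2-ac\ge0,\\
 \partial_\gamma S_2&=2\gamma\big(R-\tfrac13c^2\big)+a^2c+\tfrac13c^2+W^2\ge0.
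\end{align*}
This proves the claim.

Thus $\Lambda'\ge(K+2c)\Lambda$. As $s\to-\infty$ we have $\Lambda\to0$ and
$K+2c\to1-m_2<0$. By $(*)$, $\Lambda\ge0$ everywhere. However,
$\Lambda\to\ell_1-\gamma<0$ as $s\to\infty$, a contradiction.

\subsection{The case $\gamma>1$, $m_2\le2$}

Here we glue two functions together. Put
\[
 \kappa=\tfrac12(\gamma+1)\ \mbox{ if }m_2=2,\qquad
 \kappa=1\ \mbox{ if }m_2=1,\qquad\theta=\kappa/\gamma.
\]
Recall that $\gamma=2$ if $m_2=1$. In both cases
\begin{equation}\label{kap}
 1\le\kappa<\gamma,\quad2\kappa\le\gamma+1,\quad\eb\le2\gamma\kappa,\quad
 2\kappa^2+(m_2-3)\kappa=\lb-\eb.
\end{equation}

\begin{lemma}[comparison of $a$ and $c$]\label{ac}
We have $a\le2c$ everywhere. As $s\to-\infty$, $a/c$ tends to $0$, and $z$ has
a finite limit $\kappa_2\ge\kappa$.
\end{lemma}

\begin{proof}
If $a>2c$ somewhere, then $N=\frac12a+b$ has an interior maximum with $N>1$.
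At that point $c<a/2$ and $1-a<b$. With $j=\frac12AA'=-BB'$, the equations give
\begin{align*}
 \tfrac12N''&=\frac{2N}{ab}\,j^2-2j-\tfrac12\mu_1xa(1-a)+\lambda_1xab
   +\tfrac12\lambda_2yab-\mu_2ybc\\
 &>\tfrac12ab\,\big[-1+(2\lambda_1-\mu_1)x+(\lambda_2-\mu_2)y\big].
\end{align*}
We have $2\lambda_1-\mu_1>\mu_1>1$, since $\mu_1=\gamma M\ge\gamma^2$ in case
(a) and $\mu_1\ge8$ in case (b). Also $\lambda_2-\mu_2=\lambda_2/m_2>1$, since
$\ell_2>1$. Thus $N''>0$, which is impossible at a maximum.

Now write \eqref{u} as the homogeneous equation
\[
 u''-(K+2)u'=(\mu_2y-\lambda_1x\,a/c)\,B(1+B)\,u.
\]
Since $a/c$ is bounded, its coefficients converge at $-\infty$ to those of
$u''+(m_2-3)u'=2\mu_2u$, and exponentially so if $m_2=1$. As $u\to0$, the
quotient $u'/u$ tends to the positive characteristic root $2\kappa_2$. Here
$\kappa_2=\frac12(\ell_2+1)$ if $m_2=2$, and $\kappa_2=1$ if $m_2=1$. So
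$z\to\kappa_2\in[\kappa,\ell_2)$. Finally,
\begin{equation}\label{ratio}
 \big(\log(a/c)\big)'=2(p-bz)
\end{equation}
tends to $2(\ell_2-\kappa_2)>0$, which gives $a/c\to0$.
\end{proof}

From now on put $\sigma=p+q-\gamma$, and define $\Lambda$ with $\tau=\theta$
and $\psi=a(1-a+\theta c)$.

\begin{lemma}[two differential inequalities]\label{two}
(i) Where $a\le\theta c$, we have
$(z-\kappa)'>(K+2-2z-2\kappa)(z-\kappa)$. If in addition $z\ge\kappa$ and
$A\ne0$, then $\sigma'>(q-p+K-\gamma)\sigma$.

(ii) Where $a\ge\theta c$ and $\Lambda=0$, we have $\Lambda'>0$.
\end{lemma}

\begin{proof}
(i) By \eqref{z},
$z'\ge-2z^2+(K+2)z+(\lb-\eb)y-\theta\lambda_1x$. By \eqref{kap} and
\eqref{par}, the value of the right-hand side at $z=\kappa$ is
\[
 x\big[(m_1-1)\kappa-2\kappa^2-\theta\lambda_1\big]
 >x\kappa(\gamma+1-2\kappa)\ge0.
\]
This proves the first inequality. Adding \eqref{p} and \eqref{q} gives
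\[
 \sigma'\ge(q-p+K-\gamma)\sigma+2(\gamma+1)q-\gamma xa-\eb yc.
\]
The sum of the last three terms is positive, because $q\ge\kappa c$, $a\le c$
and $\max\{\gamma,\eb\}<2(\gamma+1)\kappa$.

(ii) Put
\[
 \rho=c/a,\qquad\delta=1-\theta\rho,\qquad v=1-c\delta,\qquad r=q-\gamma a.
\]
By Lemma~\ref{ac} and \eqref{kap}, $\frac12\le\rho\le1/\theta\le\gamma$. In
particular $\delta,v\in[0,1]$. The equation $\Lambda=0$ means
$p=\gamma(1-a)-\theta\rho r$, and we have
$\psi'=2ap(1-a-a\delta)+2\theta abq$. With these substitutions, the first line
of the right-hand side of \eqref{key} equals
\[
 \theta(1+v)r^2+2\theta a(\gamma v+\rho)r
 +a^2\big[\gamma^2(2+\delta-3a\delta)+2\theta\gamma\rho\big].
\]
Minimize over $r$. The function $(\gamma v+\rho)^2/(1+v)$ is increasing in
$v\in[0,1]$, and $2+\delta-3a\delta\ge2\theta\rho$. So the expression is at
least $a^2Q$, where
\[
 Q=2\theta\rho\gamma^2-\tfrac12\theta(\gamma-\rho)^2
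 \ \ge\ \theta\gamma^2\big(2\rho-\tfrac12\big).
\]
The two brackets in the second line of \eqref{key} are $0$ and
$-a^2(\rho-1)\delta$. Therefore $\Lambda'\ge a^2(xQ_1+yQ_2)$, with
\[
 Q_1=Q-\theta\rho\gamma,\qquad Q_2=Q-\lb(\rho-1)\delta-\eb\,\theta\rho^2.
\]
Here $Q_1>\theta\gamma^2(\rho-\frac12)\ge0$. If $m_2=2$, then
$\lb=2\eb=2\theta\gamma^2$, and
\[
 Q_2\ge\theta\gamma^2\big(\tfrac32-\theta\rho(2-\rho)\big)>0.
\]
If $m_2=1$, then $\gamma=2$, $\theta=\frac12$, $\lb=\eb=4$, and
\[
 Q_2=2(2-\rho)-\tfrac14(2-\rho)^2\ge0.
\]
Hence $\Lambda'>0$.
\end{proof}

Let $(-\infty,s_*)$ be the maximal interval of this form on which $A\ne0$. On
it, define the continuous function
\[
 \Sigma=p-\gamma(1-a)+\min\{1,\theta c/a\}\,(q-\gamma a).
\]
It equals $\sigma$ where $a\le\theta c$, and $\Lambda/a$ where $a\ge\theta c$.

Near $-\infty$ we have $a<\theta c$. The two coefficients in
Lemma~\ref{two}(i) have the negative limits $3-m_2-2\kappa_2-2\kappa$ and
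$1-m_2-\ell_2-\gamma$. Applying $(*)$ twice, we get $z>\kappa$ and $\Sigma>0$
near $-\infty$.

Suppose that $\Sigma$ has a first zero $s_1<s_*$. We claim that $z>\kappa$ on
every component of $\{s\le s_1:a\le\theta c\}$. By Lemma~\ref{two}(i), this
inequality propagates to the right, which settles the unbounded component. At
the left endpoint of a bounded component, $(a/c)'\le0$ and $\sigma\ge0$. By
\eqref{ratio}, at that point
\[
 \gamma\le p+q\le bz+cz=z.
\]
So $z>\kappa$ there, and the claim follows.

Consequently, if $a\le\theta c$ at $s_1$, then $\sigma(s_1)=0$ and
$\sigma'(s_1)>0$. If $a\ge\theta c$ at $s_1$, then $\Lambda(s_1)=0$ and
$\Lambda'(s_1)>0$. When $a=\theta c$, both statements hold. In every case
$\Sigma<0$ immediately to the left of $s_1$, a contradiction.

Thus $\Sigma>0$ on $(-\infty,s_*)$. This implies $p>-|q-\gamma a|$, so $A$
cannot reach $0$ at a finite point, and $s_*=\infty$. But
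$\Sigma\to\theta(\ell_1-\gamma)<0$ as $s\to\infty$. This contradiction
finishes the last case.

\medskip
The three cases together give our main result.

\begin{theorem}\label{sharp}
Let $m_1,m_2\ge2$, $\lambda_1,\lambda_2>0$ and
$\mu_i=\frac{m_i-1}{m_i}\lambda_i$. The boundary value problem
\eqref{A}--\eqref{bc} has a solution with $\alpha,\beta\ge0$ if and only if
(D1) and (D2) hold. More precisely, if (D1) fails, then $\beta$ changes sign for
every solution, and if (D2) fails, then $\alpha$ does.
\end{theorem}

\begin{proof}
Sufficiency is \cite[Theorem 1]{Ga}. If $B\ge0$, then $B>0$ by uniqueness for
the initial value problem for \eqref{B}. We have shown that this is impossible
when (D1) fails. The statement about (D2) follows by symmetry.
\end{proof}

\begin{theorem}\label{circle}
Let $h_1=\id_{m_1}$ with $m_1\ge2$, and $h_2=d_k$ with $k\ne0$. Then
\eqref{A}--\eqref{bc} has a solution if and only if $m_1\le8$ or $|k|=1$.
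\end{theorem}

\begin{proof}
For $m_1\le8$, (D1) holds and \cite[Theorem 2]{Ga} applies. For $|k|=1$, take
$(\alpha,\beta)=(\sin,\cos)$. Otherwise we are in case (b). Since $\mu_2=0$,
the maximum principle for \eqref{B} gives $B\ge0$, and hence $B>0$, for every
solution. This has been excluded.
\end{proof}

\section{Existence of solutions}

In this section we assume
\begin{equation}\label{osc}
 m_2\ge4,\qquad(m_2-3)^2<4\mu_2.
\end{equation}
The parameters $m_1\ge1$, $\lambda_1$, $\mu_1$ and $\lambda_2$ are subject only
to the conventions of Section 3.

We use the following refinement of Clark's theorem, due to Kajikiya \cite{Ka}
and Liu and Wang \cite[Theorem 1.1]{LW}.
\begin{quote}\em
Let $I$ be an even $C^1$ functional on a Banach space which is bounded below,
satisfies the Palais-Smale condition, and has $I(0)=0$. Suppose that for every
$N$ there is an $N$-dimensional subspace containing a sphere about $0$ on which
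$I<0$. Then $I$ has a sequence of nonzero critical points converging to $0$.
\end{quote}

Define measures on $(0,\pi/2)$ by
\[
 d\nu_1=\frac{w\,dt}{\cos^2\sin^2},\qquad d\nu_2=\frac{w\,dt}{\sin^4}.
\]
The second is finite, and so is the first unless $m_1=1$. Let $H$ be the
Hilbert space of all $\beta\in H^1_{\rm loc}(0,\pi/2)$ with
\[
 \|\beta\|^2=\int\frac{\beta'^2}{\sin^2}\,w\,dt
 +\lambda_1\int\beta^2\,d\nu_1<\infty.
\]
Weak convergence in $H$ implies locally uniform convergence. By Hardy's
inequality and $m_2\ge4$, $H$ embeds continuously in $L^2(\nu_2)$.

Put
\[
 J_1(\alpha)=\int\Big\{\frac{\alpha'^2}{\cos^2}
 +\frac{\mu_1(1-\alpha^2)^2}{2\cos^4}\Big\}\,w\,dt.
\]
Let $\mathcal A$ consist of all $\alpha\in H^1_{\rm loc}(0,\pi/2)$ with
$0\le\alpha\le1$ and $J_1(\alpha)<\infty$. If $m_1=1$, we also require
$\alpha(\pi/2)=1$. In that case the Cauchy-Schwarz inequality gives
$1-\alpha(t)\le CJ_1(\alpha)^{1/2}\cos t$ for $t\ge\pi/4$. So for all $m_1$,
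\begin{equation}\label{dom}
 \int(1-\alpha^2)\,d\nu_1\le C\big(1+J_1(\alpha)^{1/2}\big),
\end{equation}
and on each sublevel set of $J_1$, the functions $1-\alpha^2$ have a common
bounded majorant in $L^1(\nu_1)$.

Choose an even $C^2$ function $\chi$ such that $\chi(\xi)=\xi^2$ on $[-1,1]$,
$0\le\chi'(\xi)<2\xi$ for $\xi>1$, and $\chi$ is constant on $[2,\infty)$. Let
$G(\xi)=\xi^2-\frac12\xi^4$ on $[-1,1]$, and $G=\frac12$ elsewhere. Define
\begin{align*}
 \mathcal E(\alpha,\beta)&=J_1(\alpha)
   -\lambda_2\int(1-\alpha^2)\chi(\beta)\,d\nu_1,\\
 I(\beta)&=\lambda_2\|\beta\|^2-\lambda_2\mu_2\int G(\beta)\,d\nu_2
   +\lambda_1\inf_{\alpha\in\mathcal A}\mathcal E(\alpha,\beta).
\end{align*}
For $|\beta|\le1$, this is the infimum over $\alpha$ of
$\frac12(J(\alpha,\beta)-J(1,0))$.

\begin{lemma}[partial minimization]\label{part}
The infimum is attained at a unique $\alpha_\beta\in\mathcal A$. If
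$\beta_j\rightharpoonup\beta$ in $H$, then $\alpha_{\beta_j}\to\alpha_\beta$
locally uniformly. The functional $I$ satisfies all hypotheses of the theorem
quoted above. If $\beta$ is a critical point, then $|\beta|\le1$, and
$(\alpha_\beta,\beta)$ solves \eqref{A} and \eqref{B}.
\end{lemma}

\begin{proof}
We have $\mathcal E(1,\beta)=0$. By \eqref{dom}, the infimum is therefore
bounded, and it may be taken over a sublevel set of $J_1$ which is independent
of $\beta$. That set is compact for locally uniform convergence. Lower
semicontinuity of $J_1$ and dominated convergence give a minimizer.

If $m_1\ge2$, the minimizer is unique by the familiar convexity in $\alpha^2$:
replacing two different functions by $\sqrt{(\alpha_0^2+\alpha_1^2)/2}$ gives
a value below the mean of their values, because $\mu_1>0$. If $m_1=1$, then
$\mathcal E$ is strictly convex in $\alpha$ on $\mathcal A$. Since passing from
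$\alpha$ to $\min\{|\alpha|,1\}$ does not increase $\mathcal E$, the minimizer
solves \eqref{A} with $\chi(B)$ in place of $B^2$.

Let $\beta_j\rightharpoonup\beta$. By dominated convergence,
$\mathcal E(\cdot,\beta_j)\to\mathcal E(\cdot,\beta)$ uniformly on our sublevel
set. Compactness and uniqueness give $\alpha_{\beta_j}\to\alpha_\beta$. Again
by dominated convergence,
\begin{equation}\label{conv}
\begin{aligned}
 (1-\alpha_{\beta_j}^2)\chi'(\beta_j)&\to(1-\alpha_\beta^2)\chi'(\beta)
 &&\mbox{in }L^2(\nu_1),\\
 G'(\beta_j)&\to G'(\beta)&&\mbox{in }L^2(\nu_2).
\end{aligned}
\end{equation}
The change of the infimum from $\beta$ to $\beta+\phi$ lies between the two
values of $\mathcal E(\alpha,\beta+\phi)-\mathcal E(\alpha,\beta)$ for
$\alpha=\alpha_{\beta+\phi}$ and $\alpha=\alpha_\beta$. As $\chi'$ and $G'$ are
Lipschitz, it follows that $I$ is $C^1$, with
\begin{align*}
 \frac{I'(\beta)\phi}{2\lambda_2}=\int\frac{\beta'\phi'}{\sin^2}\,w\,dt
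 &+\lambda_1\int\big(\beta-\tfrac12(1-\alpha_\beta^2)\chi'(\beta)\big)\phi\,d\nu_1\\
 &-\frac{\mu_2}2\int G'(\beta)\phi\,d\nu_2.
\end{align*}
The functional $I-\lambda_2\|\cdot\|^2$ is bounded, and by \eqref{conv} its
derivative maps weakly convergent sequences to norm convergent ones. So $I$ is
bounded below and satisfies the Palais-Smale condition. It is even, and
$I(0)=0$ with $\alpha_0\equiv1$.

At a critical point, testing with $(\beta-1)_+$ and $(-\beta-1)_+$ gives
$|\beta|\le1$. The truncations are then inactive, and we obtain \eqref{A} and
\eqref{B}.

Finally, comparison with $\alpha\equiv1$ shows that
\[
 I(\beta)\le\lambda_2Q(\beta)+\tfrac12\lambda_2\mu_2\int\beta^4\,d\nu_2
 \quad\mbox{for }|\beta|\le1,
\]
where $Q(\beta)=\|\beta\|^2-\mu_2\int\beta^2\,d\nu_2$. For
$\zeta\in C_c^\infty(\R)$ put $\beta_L(t)=t^{-(m_2-3)/2}\zeta(L+\log t)$. As
$L\to\infty$,
\[
 Q(\beta_L)\to\int_\R\zeta'^2-\Big(\mu_2-\frac{(m_2-3)^2}4\Big)\int_\R\zeta^2.
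\]
By \eqref{osc}, this limit is negative for suitable $\zeta$. We thus obtain
arbitrarily many functions with disjoint compact supports and $Q<0$. On their
span, $I$ is negative on every sufficiently small sphere about $0$.
\end{proof}

\begin{lemma}[boundary values]\label{bv}
Let $\beta\ne0$ be a critical point of $I$ with $\alpha_\beta\not\equiv0$. Then
$(\alpha_\beta,\beta)$ or $(\alpha_\beta,-\beta)$ satisfies \eqref{bc}.
\end{lemma}

\begin{proof}
The corresponding functions $A,B$ and their first two derivatives are bounded.
The quantity $e=B'^2+\mu_2(B^2-\frac12B^4)$ is positive and comparable to
$B^2+B'^2$. By \eqref{B},
\[
 e'\le-2(m_2-3)B'^2+Cxe.
\]
Since $x$ is integrable at $-\infty$, the function
$e\exp(-C\int_{-\infty}^sx)$ is nonincreasing. So $e$ has a positive limit at
$-\infty$. Moreover $B'\in L^2(-\infty,0)$, and hence $B'\to0$. Thus $B$ has a
nonzero limit at $-\infty$. By \eqref{B} it is $\pm1$, and we choose the sign
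so that it is $1$.

If $m_1\ge4$, the same argument at $+\infty$ gives $A(\infty)=1$. If
$m_1\in\{2,3\}$, finiteness of $J_1$ implies $1-A^2\in L^2(0,\infty)$, with
the same conclusion. If $m_1=1$, it is part of the definition of $\mathcal A$.

Every limit of translates of $A$ towards $-\infty$ is now a bounded solution of
$A''+(m_2-1)A'=\lambda_2A$ on $\R$, and so vanishes. Hence $A(-\infty)=0$. In
the same way $B(\infty)=0$.
\end{proof}

These two lemmas yield the existence theorem.

\begin{theorem}\label{nodal}
Let $m_2\ge4$ and $(m_2-3)^2<4\mu_2$. Let $m_1\ge1$ and
$\lambda_1,\lambda_2>0$, with $\mu_1>0$ if $m_1\ge2$ and $\mu_1=0$ if $m_1=1$.
Then \eqref{A}--\eqref{bc} has infinitely many solutions $(\alpha_j,\beta_j)$
with $\alpha_j>0$ on $(0,\pi/2)$. They converge to $(1,0)$ locally uniformly on
$(0,\pi/2)$, and the number of zeros of $\beta_j$ tends to infinity.
\end{theorem}

\begin{proof}
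There are nonzero critical points $\beta_j\to0$ in $H$. By Lemma~\ref{part},
$\alpha_j:=\alpha_{\beta_j}\to1$ locally uniformly. For large $j$ we therefore
have $\alpha_j\not\equiv0$, hence $\alpha_j>0$, and Lemma~\ref{bv} applies.

Regard \eqref{B} as a linear equation for $B_j$. Its coefficients converge
locally uniformly to those of
\[
 v''-(K+2)v'+(\mu_2y-\lambda_1x)v=0.
\]
By \eqref{osc}, this equation is oscillatory at $-\infty$. Sturm comparison
gives the last assertion.
\end{proof}

\begin{remark}\rm
Take $(m_1,\lambda_1,\mu_1)=(9,9,8)$ and
$(m_2,\lambda_2,\mu_2)=(4,10,\frac{15}2)$. These parameters satisfy
$\mu_i=\frac{m_i-1}{m_i}\lambda_i$, and (D1) fails. There is no nonnegative
solution by Theorem~\ref{sharp}, but there are infinitely many solutions by
Theorem~\ref{nodal}. So the sign restriction in Theorem~\ref{sharp} cannot be
removed.
\end{remark}

\section{Examples of Yang-Mills joins}

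We return to the building blocks left by Proposition~\ref{class}.

\begin{theorem}\label{geo}
Let each $h_i$ be an identity or a circle map $d_k$, ordered so that
$m_1\ge m_2\ge1$, and assume $m_1\ge2$. A Yang-Mills join of $h_1$ and $h_2$
exists unless $m_1\ge9$ and $h_2=d_k$ with $|k|\ge2$, in which case there is
none. If $m_1$ or $m_2$ lies in $\{4,\dots,8\}$, there are infinitely many
Yang-Mills joins, no two of which are related by a gauge transformation and an
isometry of the base.
\end{theorem}

\begin{proof}
For two identities, the Levi-Civita connection is a Yang-Mills join. The other
pairs are covered by Theorem~\ref{circle}.

If $4\le m\le8$, then $(m-3)^2<4(m-1)$. After exchanging the indices if
necessary, Theorem~\ref{nodal} and Proposition~\ref{red} give smooth Yang-Mills
connections $D_j$ with $\beta_j\to0$ pointwise on $(0,\pi/2)$. Their curvatures
satisfy $|F_j|^2\ge C(1-\beta_j^2)^2/\sin^4t$, with $C>0$ independent of $j$.
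Hence $\max|F_j|\to\infty$. This number is invariant under gauge
transformations and isometries, so a subsequence has the required property.
\end{proof}

\noindent{\bf Example 1.} Join $\id_4$ with $\id_{n-5}$, where $n\ge6$. The
bundle is $TS^n$. For $n=5$, infinitely many connections are provided by
\cite[Section 7, Example 1]{Ga}. Hence
\begin{quote}\em
for every $n\ge5$, the tangent bundle of the round sphere $S^n$ carries
infinitely many pairwise inequivalent smooth Yang-Mills connections.
\end{quote}

\noindent{\bf Example 2.} Join $\id_{n-2}$ with $d_k$, where $6\le n\le10$ and
$k\ne0$. We obtain infinitely many inequivalent Yang-Mills connections on
$f_k^*TS^n$. The group $\pi_5(SO(6))\cong\Z$ is generated by the class of
$TS^6$, see \cite[Section 7, Example 3]{Ga}. In particular,
\begin{quote}\em
every nontrivial principal $SO(6)$-bundle over the round $S^6$ carries
infinitely many pairwise inequivalent smooth Yang-Mills connections.
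\end{quote}

\noindent{\bf Example 3.} For $n\ge11$ and $|k|\ge2$ there is no Yang-Mills join
of $\id_{n-2}$ and $d_k$. So the bound $n\le10$ in \cite{Ga} is optimal for this
construction. For odd $n$ no bundle is lost, since $f_k^*TS^n$ is then trivial
or isomorphic to $TS^n$. For even $n\ge12$, a Yang-Mills connection on these
bundles would have to lie outside the ansatz \eqref{D}. The harmonic map
results of \cite{FHW} and \cite{Zh} suggest looking for one of cohomogeneity
two. We leave this open.

\begin{thebibliography}{FHW}
\bibitem[BN]{BN} H. Berestycki, L. Nirenberg: On the method of moving planes
and the sliding method. Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem[BC]{BC} P. Bizo\'n, T. Chmaj: Harmonic maps between spheres.
Proc. Roy. Soc. London A 453 (1997), 403--415.
\bibitem[CW]{CW} K. Corlette, R. M. Wald: Morse theory and infinite families of
harmonic maps between spheres. Comm. Math. Phys. 215 (2001), 591--608.
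\bibitem[Di]{Di} W.-Y. Ding: Symmetric harmonic maps between spheres.
Comm. Math. Phys. 118 (1988), 641--649.
\bibitem[FHW]{FHW} Y. Fu, M.-C. Hong, W. Wang: Harmonic self-maps of round
spheres in every degree. arXiv:2612.28851.
\bibitem[Ga]{Ga} A. Gastel: Yang-Mills connections of cohomogeneity one on
$SO(n)$-bundles over Euclidean spheres. arXiv:1107.5952.
\bibitem[Ha]{Ha} P. Hartman: Ordinary Differential Equations. Wiley, 1964.
\bibitem[Ka]{Ka} R. Kajikiya: A critical point theorem related to the symmetric
mountain pass lemma and its applications to elliptic equations.
J. Funct. Anal. 225 (2005), 352--370.
\bibitem[LW]{LW} Z. Liu, Z.-Q. Wang: On Clark's theorem and its applications to
partially sublinear problems. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32
(2015), 1015--1037.
\bibitem[PR]{PR} V. Pettinati, A. Ratto: Existence and non-existence results
for harmonic maps between spheres. Ann. Scuola Norm. Sup. Pisa 17 (1990),
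273--282.
\bibitem[Si]{Si} A. Siffert: Infinite families of harmonic self-maps of
spheres. arXiv:1501.06157.
\bibitem[Sm]{Sm} R. T. Smith: Harmonic mappings of spheres. Amer. J. Math. 97
(1975).
\bibitem[Zh]{Zh} H. Zhang: Harmonic representatives of prescribed degree on
round spheres. arXiv:2612.31248.
\end{thebibliography}

\end{document}
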